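\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pp}{\mathcal{P}}

\title[Ergodicity of homogeneous algorithms]{A short proof of ergodicity for homogeneous continued fraction algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Rauzy induction type algorithm repeatedly subtracts one coordinate of a positive vector from another, the pair being selected by a finite graph. Chaika and Nogueira showed that these dissipative maps are ergodic for Lebesgue measure. We give a short proof, based on Perron's theorem and one change of variables. It does not need a loop in the graph. The same argument gives exactness when there is a loop, and it applies to the Selmer algorithm.
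\end{abstract}

\maketitle

\section{Introduction}

This note is about the ergodicity of multidimensional versions of the Euclidean algorithm, taken without normalization. Veech \cite[Theorem 1.6]{V} proved that the Rauzy induction of interval exchanges is ergodic, by way of the Teichm\"uller flow. Chaika and Nogueira \cite{CN} found a proof which avoids this flow and works for a larger class of maps, the \emph{Rauzy induction type algorithms}. Our aim is a simpler proof of their theorem.

\begin{thm}\label{main}
Every Rauzy induction type algorithm $\I$ is ergodic with respect to Lebesgue measure on $\R^d_+\times\Pp$. More generally, this holds for every homogeneous algorithm satisfying Assumptions {\rm (A1)--(A3)} of Section \ref{type}.
\end{thm}

The proof in \cite{CN} starts from Kerckhoff's estimate on balanced matrices \cite{K} and from the ergodicity of the normalized map. It counts matrices of induction of a given size, moves mass between thin shells using powers of a loop, and finds balls where an invariant set has high density at arbitrarily small scales. We replace these three steps by one limit. Stop the algorithm just after it has run $k$ times through a closed path with positive matrix. By Perron's theorem the matrix of induction is then close to a matrix of rank one, and an invariant function $f$ satisfies
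\[
f\big(z/r_k(x)\big)\longrightarrow f\big((v\cdot z)\,x\big)
\]
for some scalars $r_k(x)$ and a fixed vector $v$. The left side is unchanged when $z$ is multiplied by the matrix of a closed path. The right side can have this property only if $f$ is constant on rays, and then the same limit shows that $f$ is constant.

The recurrence needed to define the limit (Proposition \ref{normal} and Lemma \ref{balance}) is due to Kerckhoff. His estimate is quoted in \cite{CN}. We prove the part we need, following his strategy, so that our proof is complete. Stronger estimates, and the ergodic theory of the normalized maps, can be found in \cite{AGY} and \cite{F}. Magnifying an invariant set along inverse branches is the classical method of Knopp and R\'enyi, and our use of two transverse families of hyperplanes is in the spirit of Hopf's argument. One can also view $\I$ as an $\R$-extension of its normalization. For Gibbs--Markov maps, such extensions are treated by Aaronson and Denker \cite{AD}, following Guivarc'h. We use neither this theory nor the ergodicity of the normalized map.

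We also recover the two corollaries stated in the introduction of \cite{CN}. The first was obtained there by the method of Miernowski and Nogueira \cite{MN}.

\begin{cor}\label{exact}
Every Rauzy induction type algorithm is exact.
\end{cor}

\begin{cor}\label{selmer}
The homogeneous Selmer algorithm is ergodic.
\end{cor}

Section \ref{homog} sets up the algorithms and Section \ref{type} lists the assumptions. Theorem \ref{main} and Corollary \ref{exact} are proved in Section \ref{proof}, and Corollary \ref{selmer} in Section \ref{sel}.

\section{Homogeneous algorithms}\label{homog}

Fix $d\ge2$ and call $1,\dots,d$ \emph{letters}. Let $\R^d_+$ be the open positive cone, let $|x|=\sum_i x[i]$, and let $\Delta=\{x\in\R^d_+:|x|=1\}$. We write $\lambda_0$ for normalized Lebesgue measure on $\Delta$ and $\mu$ for the probability measure $e^{-|z|}dz$ on $\R^d_+$. The $\mu$-measure of a cone is the $\lambda_0$-measure of its trace on $\Delta$.

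Let $\G$ be a finite directed graph with node set $\Pp$. Each node \emph{compares} two distinct letters and has two outgoing arrows, one for each choice of a winner. Suppose that $\pi$ compares $i$ and $j$, and that $x[i]>x[j]$. Then $i$ \emph{beats} $j$, and the \emph{homogeneous algorithm} of $\G$ is given by
\[
\I(x,\pi)=(x-x[j]e_i,\ \pi'),
\]
where $\pi'$ is the end of the arrow on which $i$ wins. We discard the null set of vectors with rationally dependent coordinates. Every other point follows an infinite path in $\G$, its \emph{itinerary}.

An arrow on which $i$ beats $j$ has the matrix $Id+E_{ij}$. The matrix $M_\gamma$ of a path $\gamma$ is the product, from left to right, of the matrices of its arrows. Thus $\det M_\gamma=1$, and each step adds the column of the winner to that of the loser. If $\gamma$ goes from $\pi$ to $\sigma$ in $n$ steps, the itinerary of $(x,\pi)$ begins with $\gamma$ exactly when $x\in M_\gamma\R^d_+$, and
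\begin{equation}\label{branch}
\I^n(M_\gamma z,\pi)=(z,\sigma).
\end{equation}

Let $C_j(\gamma)$ be the sum of the $j$th column of $M_\gamma$, and let $C_{\max}(\gamma)$ be the largest of these sums. The path is \emph{$\beta$-balanced} if $C_{\max}(\gamma)\le\beta C_j(\gamma)$ for all $j$. Put $\Delta_\gamma=\Delta\cap M_\gamma\R^d_+$. Since $|M_\gamma z|=\sum_jC_j(\gamma)z[j]$, we have Veech's formula
\begin{equation}\label{volume}
\lambda_0(\Delta_\gamma)=\int_{\R^d_+}e^{-|M_\gamma z|}\,dz=\frac1{C_1(\gamma)\cdots C_d(\gamma)}.
\end{equation}

\section{Rauzy induction type algorithms}\label{type}

A nonempty proper set $L$ of letters is \emph{isolated} if there is a closed path along which every letter of $L$ beats a letter of $L$, every letter of $L$ is beaten by a letter of $L$, and no letter of $L$ beats a letter outside $L$. This is Kerckhoff's notion \cite[p.~262]{K}, as formulated in \cite{G}. Requiring the path to be closed only weakens (A2) below.

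We make the following assumptions.
\begin{itemize}
\item[(A1)] The graph $\G$ is strongly connected.
\item[(A2)] No set of letters is isolated.
\item[(A3)] Along almost every itinerary, every letter wins infinitely often.
\end{itemize}

For a \emph{Rauzy induction type algorithm} \cite[\S3.3 and \S4.1]{CN}, the graph is connected, has two arrows entering each node, has a loop and has no isolated set, and almost every orbit tends to the origin. Such an algorithm satisfies (A1)--(A3). Indeed, a connected finite graph with as many arrows entering as leaving each node is strongly connected, and a coordinate changes only when its letter wins. The basic example is Rauzy induction with labelled intervals, of which the unlabelled version is a factor.

\section{Proof of Theorem \ref{main}}\label{proof}

Assumptions (A1)--(A3) are in force throughout this section. The proof rests on two propositions.

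\begin{prop}\label{normal}
Almost every itinerary contains every finite path of $\G$.
\end{prop}

Let $b$ be a closed path at a node $\pi_0$ whose matrix $B$ is positive, as provided by Lemma \ref{paths} below. Let $v$ be the positive left eigenvector of $B$ with largest entry $1$. By Proposition \ref{normal}, for almost every $x\in\Delta$ and every $k\ge 1$, the itinerary of $(x,\pi_0)$ has a shortest initial segment $\gamma_k(x)$ ending with $b^k$. This segment is a closed path at $\pi_0$. Put
\[
M_k(x)=M_{\gamma_k(x)},\qquad r_k(x)=C_{\max}(\gamma_k(x)).
\]

\begin{prop}\label{limit}
For every bounded Borel function $f$ on $\R^d_+$,
\[
f\left(\frac{M_k(x)z}{r_k(x)}\right)\longrightarrow f\big((v\cdot z)\,x\big)\qquad\text{in }L^1(\Delta\times\R^d_+,\ \lambda_0\times\mu).
\]
\end{prop}

In other words, on the thin cone $M_k(x)\R^d_+$ only the radial variation of $f$ survives, and in the coordinate $z$ the radius is asymptotically a fixed linear form.

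\subsection{Induction dynamics}

\begin{lem}\label{paths}
{\rm(i)} At every node there is a closed path with positive matrix.

{\rm(ii)} There is a closed path whose matrix $N$ has the following property: for every $v\in\R^d_+$, the linear forms $v\cdot z$ and $v\cdot Nz$ are independent.
\end{lem}

\begin{proof}
(i) Take a closed path at the given node which uses every arrow, and let $A$ be its matrix. Join two letters when some node compares them. The resulting graph on the letters is connected, since otherwise a component with at least two letters would be isolated along our path. As $A\ge Id+E_{ij}$ whenever $i$ and $j$ are joined, $A^{d-1}$ is positive.

(ii) At each node choose an arrow on which the letter $1$ does not lose. Following these arrows, we find a nonempty closed path. Its matrix satisfies $Ne_1=e_1$, $N\ge Id$ and $N\neq Id$. So the two forms are different and take the same nonzero value at $e_1$.
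\end{proof}

The next lemma is a weak form of \cite[Corollary 1.7]{K}, which is Assumption 3 in \cite[\S4.1]{CN}.

\begin{lem}\label{balance}
There are $\beta,\rho>0$ such that, for every path $\gamma$, the sets $\Delta_{\gamma'}$ with $\gamma'$ a $\beta$-balanced extension of $\gamma$ cover at least a proportion $\rho$ of $\Delta_\gamma$.
\end{lem}

\begin{proof}
Put $T=|\Pp|2^{|\Pp|}+1$ and $\beta=(4d)^{dT}$. Choose $x$ according to $\mu$ conditioned on $M_\gamma\R^d_+$, and follow its itinerary beyond $\gamma$. Call a letter \emph{large} once its column sum is at least $Q=C_{\max}(\gamma)$. Cut the itinerary into \emph{rounds}: a round ends with the first step that either creates a new large letter or compares two large letters. A win by a large letter ends the round, so rounds are almost surely finite by (A3).

At each node place a pointer to one of its two arrows, and switch it after each comparison of two large letters at that node. A round is \emph{good} if
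\begin{itemize}
\item[(a)] before its last step, $C_{\max}$ has grown by a factor at most $2d$ during the round;
\item[(b)] its last step follows the pointer, in case it compares two large letters.
\end{itemize}
A good round multiplies $C_{\max}$ by at most $4d$.

Condition on the path $\eta$ followed up to the start of a round, and write $x=M_\eta z$. The variables $C_j(\eta)z[j]$ are independent standard exponentials, so they all lie in $[1,2]$ with probability $c=(e^{-1}-e^{-2})^d$. Suppose that they do, and let $j$ be large. Before the last step $j$ does not win, so its coordinate remains $z[j]$, and its current column sum $C_j$ satisfies
\[
C_j\,z[j]\le|x|\le2d\le2d\,C_j(\eta)z[j].
\]
Hence (a) has conditional probability at least $c$. By \eqref{volume}, given the path up to a node comparing $i$ and $j$, the letter $i$ wins with probability $C_j/(C_i+C_j)$. This is at least $1/\beta$ if both letters are large and $C_{\max}\le\beta Q/2$. Therefore the first $dT$ rounds are all good with probability at least $\rho=(c/\beta)^{dT}$.

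After these good rounds $C_{\max}\le\beta Q$, and it remains to see that all letters are large. If not, some $T$ consecutive rounds among them create no new large letter. Just before the last step of each of these, record the current node and the positions of all pointers. Two records agree, and the path between them is closed. Along it no large letter beats a letter which is not large, and each visited node comparing two large letters is left by both of its arrows. The letters compared at these nodes form an isolated set, contrary to (A2).
\end{proof}

\subsection{Proof of Proposition \ref{normal}}

Fix a node $\pi$ and a path $\omega$. Let $E$ be the set of $x\in\Delta$ such that the itinerary of $(x,\pi)$ contains $\omega$. For each node $\sigma$ choose a path $\eta_\sigma$ which starts at $\sigma$ and ends with $\omega$. If $\gamma'$ is a $\beta$-balanced path from $\pi$ to $\sigma$, then $C_j(\gamma'\eta_\sigma)\le\beta C_j(\gamma')C_j(\eta_\sigma)$. By \eqref{volume}, $E$ fills at least a proportion $\delta=\beta^{-d}\min_\sigma\lambda_0(\Delta_{\eta_\sigma})$ of $\Delta_{\gamma'}$.

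Let $\gamma$ be any path from $\pi$. Its minimal $\beta$-balanced extensions $\gamma'$ have disjoint sets $\Delta_{\gamma'}$, so Lemma \ref{balance} gives $\lambda_0(E\cap\Delta_\gamma)\ge\rho\delta\,\lambda_0(\Delta_\gamma)$. Let $F_n$ be the union of the sets $\Delta_\gamma$ over the paths of length $n$ from $\pi$ which do not contain $\omega$. Then
\[
\rho\delta\,\lambda_0(F_n)\le\lambda_0(E\cap F_n).
\]
The sets $F_n$ decrease to $\Delta\setminus E$. So the right side tends to $0$, and $\Delta\setminus E$ is null. \qed

\subsection{Proof of Proposition \ref{limit}}

Put $\Phi_k(x,z)=M_k(x)z/r_k(x)$ and $\Phi(x,z)=(v\cdot z)x$. By Perron's theorem there are $\theta>0$ and $u\in\R^d_+$ such that $B^k[i,j]=(1+o(1))\,\theta^ku[i]v[j]$. Write $M_k(x)=AB^k$ and $w=\theta^kAu$. Since $A$ is nonnegative,
\[
M_k(x)[i,j]=(1+o(1))\,w[i]\,v[j],
\]
uniformly in $x$. The column sums are therefore $(1+o(1))|w|v[j]$, and $r_k(x)=(1+o(1))|w|$. Also $x[i]=(1+o(1))w[i]/|w|$, because $x$ is a positive combination of the columns and $|x|=1$. It follows that $\Phi_k\to\Phi$ almost everywhere. By \eqref{volume} it also follows that, for all large $k$ and almost all $x$,
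\[
\lambda_0(\Delta_{\gamma_k(x)})\,r_k(x)^d\le K,\qquad\text{where }K=\frac{2}{v[1]\cdots v[d]}.
\]

Fix such a $k$ and let $\gamma$ run over the values of $\gamma_k$. None of these paths is an initial segment of another, so the cones $M_\gamma\R^d_+$ are disjoint, and $\gamma_k=\gamma$ on $\Delta_\gamma$. For $x\in\Delta_\gamma$ substitute $y=M_\gamma z/C_{\max}(\gamma)$, and note that $|y|\le|z|$. For every Borel function $\phi\ge0$ we get
\[
\iint\phi\circ\Phi_k\,d\mu\,d\lambda_0
\le\sum_\gamma\lambda_0(\Delta_\gamma)\,C_{\max}(\gamma)^d\int_{M_\gamma\R^d_+}\phi(y)e^{-|y|}\,dy
\le K\int\phi\,d\mu .
\]
The same bound holds for $\Phi$: for bounded continuous $\phi$ by dominated convergence, and then for all $\phi$ by regularity of measures. Consequently, for every bounded continuous $g$,
\[
\|f\circ\Phi_k-f\circ\Phi\|_1\le2K\|f-g\|_{L^1(\mu)}+\|g\circ\Phi_k-g\circ\Phi\|_1 .
\]
The last term tends to $0$, and $\|f-g\|_{L^1(\mu)}$ can be made arbitrarily small. \qed

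\subsection{Proofs of Theorem \ref{main} and Corollary \ref{exact}}

\begin{proof}[Proof of Theorem \ref{main}]
Take both closed paths of Lemma \ref{paths} at the same node $\pi_0$. Let $V$ be an invariant Borel set, and put $f(z)=1_V(z,\pi_0)$. By \eqref{branch},
\begin{equation}\label{inv}
f\circ M_\gamma=f\quad\text{almost everywhere, for every closed path $\gamma$ at $\pi_0$.}
\end{equation}
There are only countably many paths, so Proposition \ref{limit} gives, along a subsequence,
\begin{equation}\label{key}
f\big(z/r_k(x)\big)\longrightarrow f\big((v\cdot z)\,x\big)\quad\text{for almost every }(x,z).
\end{equation}
Replace $z$ by $Nz$. By \eqref{inv} the left side does not change, so
\[
f\big((v\cdot z)\,x\big)=f\big((v\cdot Nz)\,x\big)\quad\text{for almost every }(x,z).
\]
Fix a typical $x$. The distributional derivative of this function of $z$ vanishes in each direction lying in the kernel of $v\cdot z$ or in the kernel of $v\cdot Nz$. These two kernels span $\R^d$, so the function is almost everywhere equal to a constant $c(x)$.

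Thus $f$ is almost everywhere constant on almost every ray. In particular $f(z/r)=f(z)$ almost everywhere for each integer $r\ge1$. Now \eqref{key} reads $f(z)=c(x)$ for almost every $(x,z)$, so $f$ is almost everywhere constant. Finally, any node $\sigma$ is the end of a path $\gamma$ from $\pi_0$, and $1_V(z,\sigma)=f(M_\gamma z)$. Hence $V$ or its complement is null.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Let $\pi_0$ be a node with a loop. The matrix $N=Id+E_{ij}$ of the loop has the property in Lemma \ref{paths}(ii). Let $V$ be a tail set, so that $1_V=h_n\circ\I^n$ for Borel indicator functions $h_n$, $n\ge0$. As $\I$ is onto, $h_n=h_{n+1}\circ\I$. Put $f_n=h_n(\cdot,\pi_0)$. For a closed path of length $n$ at $\pi_0$, with matrix $M$, we have $f_m\circ M=f_{m+n}$. In particular $f_1(Mz)=f_{n+1}(z)=f_0(MNz)$. Proposition \ref{limit}, applied to $f_1$ and $f_0$, gives
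\[
f_1\big((v\cdot z)\,x\big)=f_0\big((v\cdot Nz)\,x\big)\quad\text{for almost every }(x,z).
\]
As before, both sides are constant in $z$, so $f_1=f_0$ almost everywhere. Since $f_{n+1}=f_n\circ N$, every $f_n$ equals $f_0$ almost everywhere. Thus $f_0$ satisfies \eqref{inv}, and it is constant by the preceding proof. Because of the loop, there is an $n$ such that every node $\sigma$ is the end of a path $\gamma$ of length $n$ from $\pi_0$. Then $h_n(z,\sigma)=f_0(M_\gamma z)$, so $h_n$ and $1_V$ are almost everywhere constant.
\end{proof}

\section{Selmer algorithm}\label{sel}

The Selmer map $S$ acts on positive vectors with $x[1]\le\dots\le x[d]$. It subtracts $x[1]$ from $x[d]$ and sorts the result. Almost every orbit enters, and then stays in, the cone $\Omega$ defined by $x[d]\le x[1]+x[2]$ (see \cite[pp.~53--61]{S}). So it is enough to prove ergodicity on $\Omega$. We do this by a linear change of coordinates. Related descriptions of $S$ are given in \cite{CLL} for $d=3$ and in \cite{F} for all $d$.

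\begin{proof}[Proof of Corollary \ref{selmer}]
Put $u[i]=x[i+1]-x[i]$ for $i<d$, and $u[d]=x[1]+x[2]-x[d]$. This identifies the interior of $\Omega$ with $\R^d_+$. On $\Omega$, the vector $S(x)$ consists of $x[1]$ and $x[d]-x[1]$ in increasing order, followed by $x[2],\dots,x[d-1]$. In the new coordinates $S$ is therefore
\[
u\longmapsto\big(\,|u[1]-u[d]|,\ \min(u[1],u[d]),\ u[2],\dots,u[d-1]\,\big).
\]

Consider the graph whose nodes are the orderings $a=(a_1,\dots,a_d)$ of the letters. The node $a$ compares $a_1$ and $a_d$, and its arrows lead to $(\text{winner},\text{loser},a_2,\dots,a_{d-1})$. Let $\G$ be a connected component. The map $(y,a)\mapsto(y[a_1],\dots,y[a_d])$ makes $S|_\Omega$ a factor of the algorithm of $\G$, so it suffices to check (A1)--(A3).

The two moves, $a_1$ winning and $a_d$ winning, are bijections of the set of orderings. This gives (A1). Next, every letter is compared at least once in any $d$ consecutive steps. A letter that eventually stopped winning would keep a fixed positive coordinate, which would be subtracted from $|y|$ infinitely often. This gives (A3).

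Finally, suppose that $L$ is isolated along a closed path. Some letter outside $L$ is compared on this path, and the winner of that comparison is outside $L$. So the path has winners both outside and inside $L$. As it is closed, a winner outside $L$ is followed, cyclically, by a winner in $L$. But each winner takes part in the next comparison, so a letter of $L$ beats a letter outside $L$. This contradiction gives (A2).
\end{proof}

\end{document}
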